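\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mic}{\mathcal{C}}
\newcommand{\Hyp}{\mathcal{B}}
\newcommand{\An}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\mathrm{reg}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{es}[teo]{Example}

\title{Condition $(\Psi)$ and operators with multiple characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We study solvability in microfunctions when the characteristic variety has arbitrary singularities and multiplicities, with no assumption on lower order terms. From a new propagation theorem of second order, we deduce that the Nirenberg--Treves condition at the regular points of the variety is necessary and sufficient whenever the variety is clean with respect to the real domain and non-radial. For any holomorphic differential operator, this applies on almost every totally real affine subspace of maximal dimension. We obtain the same criterion for non-trapping operators with involutive multiple characteristics.
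\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Deciding which equations $Pu=f$ can be solved has been a central task of microlocal analysis since M.~Sato, T.~Kawai and M.~Kashiwara \cite{SKK}. For operators of principal type the answer is the condition $(\Psi)$ of L.~Nirenberg and F.~Treves. This was proved in microfunctions by J.-M.~Tr\'epreau \cite{Tr1}, and in distributions the proof was completed by N.~Dencker \cite{De}.

Much less is known at the singular points of the characteristic variety. Hyperbolic and micro-hyperbolic operators were treated by J.-M.~Bony and P.~Schapira \cite{BS1} and by Kashiwara and Kawai \cite{KK}, and certain crossings of two components by Kashiwara, Kawai and T.~Oshima \cite{KKO}. For operators which degenerate on an involutive manifold, solvability is known under partial ellipticity \cite{BS2} and, through bimicrolocalization, under hyperbolicity assumptions (K.~Takeuchi \cite{Ta}, H.~Koshimizu and Takeuchi \cite{KT}). Recently N.~Honda and L.~Prelli \cite{HP} extended the operators used in this last approach to any forest of submanifolds. All these theories are adapted to a prescribed shape of the singular locus.

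Our aim is to attack the solvability problem without prescribing this shape. Let $V$ be the complex characteristic variety of $P$, and let $q$ be a reduced equation of $V$. We prove the following, for all multiplicities and all lower order terms.
\begin{itemize}
\item If $V$ is non-radial and satisfies a weak sign condition, which we call principal normality, then $P$ is solvable (Theorem \ref{thm:normal}).
\item If $V$ is non-radial and clean, then $P$ is solvable \emph{if and only if} $\{\re q,\im q\}\le0$ at the real regular points of $V$ (Theorem \ref{thm:main}). Any variety, however singular, satisfies both hypotheses after almost every complex affine change of the base variables.
\item If the multiple characteristics are involutive and the simple ones are not trapped, then $P$ is solvable if and only if $(\Psi)$ holds at the simple ones (Theorem \ref{thm:inv}). This applies in particular along the forests of \cite{HP}.
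\end{itemize}

Let us describe the notions and the method. We replace $V$ by its Nash transform, which records all limits of bicharacteristic directions. Cleanness means that each point of the Nash transform is as close to the real regular part as the size of its imaginary part allows. The main tool, Theorem \ref{thm:prop}, adds an inequality of second order to the micro-hyperbolic propagation theorem (\cite{KK}, \cite{KS}, \cite{Sj}). To prove it we regard the growth rate of the FBI transform of a solution as a plurisubharmonic solution of the eikonal equation, and we touch it from above by a family of weights. The points of contact form a Lagrangian subset of $V$, which has a tangent space almost everywhere by Alexandrov's theorem. This allows us to work on the singular strata of $V$ without any normal form.

The deformation of weights is J.~Sj\"ostrand's technique \cite{Sj}, and the use of Alexandrov's theorem is borrowed from the theory of viscosity solutions \cite{CIL}. The passage from propagation to solvability is a microlocal form of a principle of P.~Cordaro and Tr\'epreau \cite{CT}; see also S.~Wakabayashi \cite{Wa}. Theorem \ref{thm:inv} combines this principle with propagation theorems from \cite{Bo}, \cite{HS} and \cite{Tr2}. We do not settle the problem for every operator: in general the answer depends on lower order terms (Example \ref{es:grushin}).

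Section \ref{sec:geo} contains the geometric notions, Section \ref{sec:prop} the propagation theorem and Section \ref{sec:solv} the solvability theorems. The duality argument is given in the Appendix.

\section{The Nash transform of a characteristic variety}\label{sec:geo}

Let $M$ be a bounded open subset of $\RR^n$, $n\ge2$, with a complexification $X$. We identify $T^*_MX$ with $T^*M$ so that $D=-i\partial$ has the symbol $\xi$. Points of $T^*X$ are written $\rho=(x,\xi)\in\CC^{2n}$, always with $\xi\neq0$, and those of $T^*M$ are called real. We denote by $\An$, $\Hyp$ and $\Mic$ the sheaves of analytic functions, hyperfunctions and microfunctions. Subsets of $S^*M$ are identified with conic sets. We put
$$
J(x,\xi)=(\xi,-x),\qquad H_f=J\nabla f,\qquad \sigma(v,v')=\langle Jv,v'\rangle,
$$
where $\langle\ ,\ \rangle$ is bilinear. Thus $\{f,g\}=H_fg=\sigma(H_f,H_g)$.

Let $P$ be a scalar microdifferential operator of finite order, defined near a real point $\rho_0=(x_0,\xi_0)$, with principal symbol $p\not\equiv0$. We say that $P$ is \emph{solvable at $\rho_0$} if $P\Mic_{\rho_0}=\Mic_{\rho_0}$. We set $V=p^{-1}(0)$, and we denote by $q$ a reduced homogeneous equation of $V$ and by $V_\reg$ its regular part.

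\subsection{Principal normality}

The \emph{Nash transform} $\widetilde V$ is the closure in $T^*X\times\mathbb{P}^{2n-1}$ of the set of pairs $(\rho,[H_q(\rho)])$, $\rho\in V_\reg$. It is an analytic set, and its fibers $\widetilde V_\rho$ over the points of $V$ are compact and non-empty. Directions are represented by unit vectors $v\in\CC^{2n}$. Set
$$
L(v)=\sigma(\re v,\im v).
$$
Then $L(cv)=|c|^2L(v)$ and $L(\bar v)=-L(v)$. At a real point we have $L(H_q)=\{\re q,\im q\}$.

\begin{df}
We say that $V$ is non-radial at $\rho_0$ if $[(0,\xi_0)]\notin\widetilde V_{\rho_0}$. We say that $V$ is principally normal at $\rho_0$ if there is a constant $C$ such that
\begin{equation}\label{eq:normal}
L(v)\le C\,|\im\rho|\qquad\text{for }(\rho,v)\in\widetilde V,\ \rho\text{ near }\rho_0 .
\end{equation}
\end{df}

By continuity it is enough to check \eqref{eq:normal} over $V_\reg$. A finite union of principally normal varieties is principally normal. When $dp\ne0$, the inequality follows from $\{\re p,\im p\}\le C|p|$ on the real domain, which is the one-sided form of H\"ormander's principal normality.

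\subsection{Clean varieties}

Let $\widetilde V_\RR$ be the closure of the part of $\widetilde V$ lying over the real points of $V_\reg$.

\begin{df}
We say that $V$ is clean at $\rho_0$ if there is a constant $C$ such that
$$
\dist\bigl((\rho,v),\widetilde V_\RR\bigr)\le C\,|\im\rho|\qquad\text{for }(\rho,v)\in\widetilde V,\ \rho\text{ near }\rho_0 .
$$
\end{df}

\begin{es}\label{es:real}
If $q$ is real on the real domain and $dq(\rho_0)\neq0$, then $V$ is clean. Indeed $|q(\re\rho)|\le C|\im\rho|$ on $V$, so there is a real zero of $q$ within $C'|\im\rho|$ of $\rho$.
\end{es}

\begin{es}\label{es:pullback}
Let $a=(a_1,\dots,a_k)$ be a holomorphic map whose restriction to the real domain is a submersion onto $\CC^k$ at $\rho_0$. Suppose that $V=a^{-1}(Y)$ for a hypersurface $Y\subset\CC^k$ with arbitrary singularities. Every $\rho$ near $\rho_0$ is within $C|\im\rho|$ of a real point $\rho'$ with $a(\rho')=a(\rho)$. The directions over $\rho$ and $\rho'$ are $\sum c_jH_{a_j}$ with the same coefficients $c_j$. Hence $V$ is clean. It is non-radial, because no non-trivial combination of the $H_{a_j}$ is real. The case $k=1$ is that of $d\re q\wedge d\im q\ne0$.
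\end{es}

Fix a complex analytic Whitney stratification of $\widetilde V$ in which the part over $V_\reg$ is a union of strata. We say that $V$ is \emph{transversal} at $\rho_0$ if the map $F(\rho,v)=\im\rho\in\RR^{2n}$ is a submersion on each stratum at the points over $\rho_0$.

\begin{lem}\label{lem:trans}
If $V$ is transversal at $\rho_0$, then it is clean and non-radial at $\rho_0$.
\end{lem}
\begin{proof}
By Whitney's condition (a) and the compactness of $\widetilde V_{\rho_0}$, there is $c>0$ with the following property. At each point of $\widetilde V$ near this fiber, the image under $dF$ of the unit ball tangent to the stratum contains the ball of radius $2c$.

Given $y\in\widetilde V$ close to the fiber, let $y'$ minimize $|F|+c\dist(\cdot,y)$ on a compact neighborhood of the fiber in $\widetilde V$. Then $\dist(y',y)\le|F(y)|/c$. We have $F(y')=0$, for otherwise we could decrease $|F|$ at the rate $2c$ by moving along the stratum of $y'$. By Thom's first isotopy lemma \cite{GM}, near $y'$ the stratified set $\widetilde V$ is the product of $F^{-1}(0)$ and a ball. The part over $V_\reg$ is dense in $\widetilde V$, so it meets $F^{-1}(0)$ in a dense subset. Hence $y'\in\widetilde V_\RR$, and $V$ is clean.

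The form $\sigma(v,d\rho)$ vanishes over $V_\reg$, and therefore on every stratum by condition (a). If some $v\in\widetilde V_{\rho_0}$ were real, then $\sigma(v,dF)$ would vanish on the tangent space to its stratum, contrary to the hypothesis.
\end{proof}

Let $\mathbf G$ be the group of complex affine automorphisms of $\CC^n$. It acts on $T^*\CC^n$ by affine symplectic maps, transitively off the zero section. We write $P_g$ for the transform of $P$ by $g\in\mathbf G$; its characteristic variety is $gV$.

\begin{lem}\label{lem:generic}
For almost every $g\in\mathbf G$, the variety $gV$ is transversal at all its real points.
\end{lem}
\begin{proof}
For each stratum $T$ of $\widetilde V$, the map $(g,(\rho,v))\mapsto\im(g\rho)$ is a submersion on $\mathbf G\times T$. There are countably many strata, so the claim follows from the parametric transversality theorem.
\end{proof}

\section{A propagation theorem of second order}\label{sec:prop}

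In this section $Q$ is a microdifferential operator defined near $\rho_0$, with a non-zero principal symbol and characteristic variety $W$. We fix a microfunction $u$ with $Qu=0$ and $\rho_0\in\supp u$. For a real function $f$, its Hessian satisfies $f''(v,\bar v)=f''(\re v,\re v)+f''(\im v,\im v)$.

\begin{teo}\label{thm:prop}
Let $f$ be a real $C^\infty$ function whose restriction to $\supp u$ has a local maximum at $\rho_0$. Then there exist $\epsilon_\nu\downarrow0$ and $(\rho_\nu,v_\nu)\in\widetilde W$ such that
\begin{equation}\label{eq:first}
\rho_\nu\to\rho_0,\qquad \epsilon_\nu^{-1}\im\rho_\nu\to-H_f(\rho_0),
\end{equation}
and
\begin{equation}\label{eq:second}
\limsup_{\nu\to\infty}\Bigl(\epsilon_\nu^{-1}L(v_\nu)+f''(\rho_0)(v_\nu,\bar v_\nu)\Bigr)\le0 .
\end{equation}
\end{teo}

The function $f$ need not be homogeneous. The assertion \eqref{eq:first} alone is the micro-hyperbolic propagation theorem; the new information is \eqref{eq:second}. The proof rests on two lemmas.

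We identify $w=(a,b)\in\RR^{2n}$ with $z=a-ib\in\CC^n$, so that $J$ becomes multiplication by $i$. Put $\Phi(w)=|b|^2/2$. Represent $u$ by a hyperfunction with compact support and set
$$
Tu(z,\lambda)=\int e^{-\lambda(z-y)^2/2}u(y)\,dy .
$$
We use the following standard facts (\cite[\S\S4--7]{Sj}, \cite{HiS}).
\begin{enumerate}
\item[(F1)] For every $\epsilon>0$ we have $Tu=O(e^{\lambda(\Phi+\epsilon)})$ locally uniformly. A point $w$ near $\rho_0$ lies outside $\supp u$ if and only if $Tu=O(e^{\lambda(\Phi-c)})$ near $w$ for some $c>0$.
\item[(F2)] There is a holomorphic symbol $r(z,\theta,\lambda)=r_0(z,\theta)+O(\lambda^{-1})$, where $r_0(z,\theta)$ is the principal symbol of $Q$ at $(z+i\theta,\theta)$, with the following property. For small $\delta>0$ and a real function $\Psi$, consider the contour
$$
\Gamma_\Psi(z):\quad\theta=\tfrac2i\partial_z\Psi(z)+3i\,\overline{(z-z')},\qquad|z'-z|\le\delta,
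$$
and set
$$
Rh(z)=\Bigl(\frac\lambda{2\pi}\Bigr)^n\iint_{\Gamma_\Phi(z)}e^{i\lambda\langle z-z',\theta\rangle}r(z,\theta,\lambda)h(z')\,dz'd\theta .
$$
Then $RTu=O(e^{\lambda(\Phi-c)})$ near $\rho_0$ for some $c>0$.
\end{enumerate}
If $\Psi=\Phi+g$ and $\theta=\frac2i\partial_z\Psi(z)$, a direct computation gives
\begin{equation}\label{eq:point}
(z+i\theta,\theta)=w+(I+iJ)\nabla g(w).
\end{equation}

\begin{lem}\label{lem:eikonal}
Let $B$ be a sufficiently small closed ball centered at $\rho_0$. There exist a neighborhood $B'$ of $\rho_0$, a number $\eta>0$ and an upper semicontinuous function $\psi:B\to[-\infty,0]$ with the following properties.
\begin{enumerate}
\item $\psi+\Phi$ is plurisubharmonic.
\item $\psi(\rho_0)=0$, and $\psi<0$ outside $\supp u$.
\item Let $\|g\|_{C^2(B)}\le\eta$. If $\psi\le g$ on $B$, with equality at exactly one point $w$, and if $w\in B'$, then $w+(I+iJ)\nabla g(w)\in W$.
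\end{enumerate}
\end{lem}
\begin{proof}
Let $2\delta$ be the radius of $B$. Let $B'$ be an open ball centered at $\rho_0$, of radius less than $\delta$, on which the estimate in (F2) holds. Take $\eta\le\min(1,\delta,c/2)$.

By (F1) there is a sequence $\lambda_k\to\infty$ such that the functions
$$
\psi_k=\lambda_k^{-1}\log|Tu(\cdot,\lambda_k)|-\Phi
$$
tend to $0$ along some sequence of points converging to $\rho_0$. The functions $\psi_k+\Phi$ are plurisubharmonic and locally bounded above. After passing to a subsequence, they converge in $L^1_{\rm loc}$ to a plurisubharmonic function $\psi+\Phi$. Moreover
$$
\limsup_k\,\max_K(\psi_k-g)\le\max_K(\psi-g)
$$
for $K$ compact and $g$ continuous \cite[Theorem 4.1.9]{Ho}. Together with (F1), this gives $\psi\le0$ and the assertions 1 and 2.

Now let $g$ be as in 3, and put $\Psi=\Phi+g$. Let $\mu_k$ be the maximum of $\psi_k-g$ on $B$, attained at $w_k$. The last inequality and the sub-mean value property at $w$ show that $\mu_k\to0$ and $w_k\to w$. The function $h_k=e^{-\lambda_k\mu_k}Tu(\cdot,\lambda_k)$ satisfies $|h_k|\le e^{\lambda_k\Psi}$ on $B$, with equality at the point $z_k$ corresponding to $w_k$. Since $g\ge-c/2$, (F2) gives
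\begin{equation}\label{eq:small}
Rh_k(z_k)=o\bigl(|h_k(z_k)|\bigr).
\end{equation}

Deform $\Gamma_\Phi(z_k)$ linearly into $\Gamma_\Psi(z_k)$. We have $\|\Psi''\|\le2$ and $|\nabla g|\le\delta$. So by Taylor's formula the boundary term in Stokes' formula is $O(\lambda_k^ne^{-\lambda_k\delta^2})|h_k(z_k)|$, and on the new contour
$$
\bigl|e^{i\lambda_k\langle z_k-z',\theta\rangle}h_k(z')\bigr|\le e^{-2\lambda_k|z'-z_k|^2}|h_k(z_k)| .
$$
On this contour $r=r_0(z_k,\theta_k)+O(|z'-z_k|+\lambda_k^{-1})$, where $\theta_k=\frac2i\partial_z\Psi(z_k)$. The remainder contributes $O(\lambda_k^{-1/2})|h_k(z_k)|$. The constant term is computed by the mean value property of holomorphic functions. We obtain
$$
Rh_k(z_k)=\bigl(r_0(z_k,\theta_k)+O(\lambda_k^{-1/2})\bigr)h_k(z_k).
$$
By \eqref{eq:small}, $r_0(z_k,\theta_k)\to0$. The assertion now follows from \eqref{eq:point}.
\end{proof}

\begin{lem}\label{lem:linear}
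Let $E$ and $F$ be real symmetric matrices with $E\ge F$ and $E+{}^tJEJ\le I$. Then
$$
\mathcal L=\{(I-E)e-iJEe\,;\ e\in\RR^{2n}\}
$$
is a Lagrangian subspace of $\CC^{2n}$ for the real symplectic form $\im\sigma$, and
$$
L(v)+\langle Fv,\bar v\rangle\le0\qquad(v\in\mathcal L).
$$
\end{lem}
\begin{proof}
Write $v=\alpha-iJ\beta$ with $\alpha=(I-E)e$ and $\beta=Ee$. Since $e=\alpha+\beta$, the real dimension of $\mathcal L$ is $2n$. For two such vectors,
$$
\im\sigma(v,v')=\langle\beta,\alpha'\rangle-\langle\alpha,\beta'\rangle=0,
$$
because $E(I-E)$ is symmetric. Next, $L(v)=-\langle\alpha,\beta\rangle$. We use the identity $E(I-E)=E(I-E)^2+(I-E)E^2$ and the inequalities $E\ge F$ and $I-E\ge{}^tJFJ$. They give
$$
\langle\alpha,\beta\rangle=\langle E\alpha,\alpha\rangle+\langle(I-E)\beta,\beta\rangle
\ge\langle F\alpha,\alpha\rangle+\langle FJ\beta,J\beta\rangle=\langle Fv,\bar v\rangle .\qedhere
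$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}]
Subtracting $f(\rho_0)+|w-\rho_0|^4$ from $f$, we may assume that $f(\rho_0)=0$ and that $f<0$ at the other points of $B\cap\supp u$, where $B$ is as in Lemma \ref{lem:eikonal}. For $\epsilon>0$ and $\tau\in\RR^{2n}$ put
$$
m(\tau)=\max_{w\in B}\bigl(\psi(w)+\epsilon f(w)+\langle\tau,w-\rho_0\rangle\bigr).
$$
This is a convex function of $\tau$, and $0\le m(\tau)\le C(\epsilon+|\tau|)$.

\emph{Step 1: the points of contact.} Let $B''\subset B'$ be an open neighborhood of $\rho_0$. The compact set $\{w\in B\setminus B'';\,f(w)\ge0\}$ does not meet $\supp u$, so $\psi$ has a negative maximum there. Hence, for small $\epsilon$, the function $\psi+\epsilon f$ has a negative maximum on $B\setminus B''$. Fix such an $\epsilon$. There is a ball $\Theta\subset\{|\tau|<\epsilon^2\}$ centered at $0$ such that, for $\tau\in\Theta$, the maximum defining $m(\tau)$ is attained only in $B''$.

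Whenever $m$ is differentiable at $\tau\in\Theta$, the maximum is attained at the single point $w(\tau)=\rho_0+\nabla m(\tau)$. Apply Lemma \ref{lem:eikonal} to $g=m(\tau)-\epsilon f-\langle\tau,w-\rho_0\rangle$. We get
\begin{equation}\label{eq:contact}
\rho(\tau):=w(\tau)-(I+iJ)\bigl(\epsilon\nabla f(w(\tau))+\tau\bigr)\in W .
\end{equation}

\emph{Step 2: the choice of a stratum.} By Alexandrov's theorem \cite[Chapter 13]{RW}, at almost every point $m$ has a Taylor expansion of second order, and $\nabla m$ is differentiable relative to its domain of definition, with derivative the Hessian of that expansion. Fix a Whitney stratification of $W$. For some stratum $S$, the set $\{\tau\in\Theta;\,\rho(\tau)\in S\}$ has positive measure. Let $\tau_0$ be a point of this set which is a point of density, and at which Alexandrov's theorem applies. Put
$$
w_0=w(\tau_0),\qquad\rho_*=\rho(\tau_0),\qquad A=m''(\tau_0)\ge0,\qquad F=\epsilon f''(w_0).
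$$
The map $\tau\mapsto\rho(\tau)$ is differentiable at $\tau_0$. Since $\tau_0$ is a point of density, the range $\mathcal L$ of its differential is contained in $T_{\rho_*}S$.

\emph{Step 3: the use of plurisubharmonicity.} For all $w\in B$ and all $\tau$ we have
$$
\psi(w)+\epsilon f(w)\le m(\tau)-\langle\tau,w-\rho_0\rangle .
$$
Let $s>0$ and $A_s=(A+sI)^{-1}$. Take $w=w_0+d$ and $\tau=\tau_0+A_sd$. Since $A_sAA_s\le A_s$, the expansion of $m$ gives
$$
\psi(w_0+d)\le\psi(w_0)-\langle\tau_0+\epsilon\nabla f(w_0),d\rangle-\tfrac12\langle(F+A_s)d,d\rangle+o(|d|^2).
$$
We have $\Phi''+{}^tJ\Phi''J=I$. So the sub-mean value inequality for $\psi+\Phi$ on small circles in complex lines through $w_0$ yields
$$
(F+A_s)+{}^tJ(F+A_s)J\le I .
$$
Thus $A_s$ stays bounded as $s\to0$, and $A$ is invertible. The matrices $E=F+A^{-1}$ and $F$ satisfy the hypotheses of Lemma \ref{lem:linear}. Differentiating \eqref{eq:contact} and putting $e=A\,d\tau$, we find $d\rho=e-(I+iJ)Ee$. Hence $\mathcal L$ is the subspace of that lemma.

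\emph{Step 4: conclusion.} Take any $v\in\widetilde W_{\rho_*}$. The hyperplane $\{\sigma(v,\cdot)=0\}$ is a limit of tangent hyperplanes to $W_\reg$. By Whitney's condition (a) it contains $T_{\rho_*}S$, and therefore $\mathcal L$. Since $\mathcal L$ is Lagrangian for $\im\sigma$, it follows that $v\in\mathcal L$. Lemma \ref{lem:linear} gives
$$
L(v)+\epsilon f''(w_0)(v,\bar v)\le0 .
$$
By \eqref{eq:contact} we also have $\rho_*=w_0+O(\epsilon)$ and $\im\rho_*=-\epsilon H_f(w_0)+O(\epsilon^2)$. Letting $B''$ shrink to $\rho_0$ and $\epsilon$ tend to $0$, we obtain \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\section{Solvability}\label{sec:solv}

We denote by $P^*$ the formal adjoint of $P$. Its characteristic variety is the complex conjugate of $V$.

\subsection{Principally normal operators}

\begin{teo}\label{thm:normal}
\begin{itemize}
\item[(i)] If $V$ is non-radial and principally normal at $\rho_0$, then $P$ is solvable at $\rho_0$.
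\item[(ii)] Let $P$ be a differential operator with $p(x_0,\cdot)\not\equiv0$. Assume that, at each real point $\rho$ over $x_0$, the variety $V$ is principally normal and every $v=(v_x,v_\xi)\in\widetilde V_\rho$ has $v_x\neq0$. Then $P\Hyp_{x_0}=\Hyp_{x_0}$.
\end{itemize}
\end{teo}
\begin{proof}
(i) Let $W$ be the characteristic variety of $P^*$. By conjugation, $W$ is non-radial and $L(v)\ge-C|\im\rho|$ on $\widetilde W$ near $\rho_0$. We may assume that $\xi_0=(0,\dots,0,1)$. Put
$$
y=(x-x_0,\xi_1/\xi_n,\dots,\xi_{n-1}/\xi_n),\qquad f=|y|^2-\delta(\xi_n-1)^2 .
$$
The kernel of $dy(\rho_0)$ is the radial line. Hence we can choose $\delta>0$ and $c>0$ so that $f''(w)(v,\bar v)\ge c$ for all real $w$ near $\rho_0$ and all $(\rho,v)\in\widetilde W$ with $\rho$ near $\rho_0$.

Suppose that $u\ne0$ solves $P^*u=0$ on $\{|y|<2r\}$ and has support in $\{|y|\le r\}$, with $r$ small. The support is conic, so $f$ attains its maximum on it at a point $\rho_1$ with $\xi_n=1$. There $|H_f(\rho_1)|\le C'r$. Theorem \ref{thm:prop}, applied at $\rho_1$, gives
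$$
0\ge-C|H_f(\rho_1)|+c\ge c-CC'r .
$$
This is impossible for small $r$. We conclude by Proposition \ref{prop:duality}.

(ii) Use $f=|x-x_0|^2-\delta(|\xi|-1)^2$ instead. The constants are uniform by the compactness of the sphere $|\xi|=1$. So no non-zero microfunction solution of $P^*u=0$ has its support over a small closed ball around $x_0$. By Proposition \ref{prop:duality}, we can solve $Pu=h$ near $x_0$ modulo analytic functions for every hyperfunction $h$. The Cauchy--Kowalevski theorem removes the analytic error.
\end{proof}

\begin{es}
Let $M\subset\CC^k=\RR^{2k}$. Let $P$ be the sum of a holomorphic differential operator of order $m$ and an arbitrary real analytic operator of lower order, which may involve $\partial/\partial\bar z$. We are in the situation of Example \ref{es:pullback}, where the $a_j$ are the $z_j$ and the symbols of the $\partial/\partial z_j$. All the brackets $\{\bar a_j,a_l\}$ vanish, so $L=0$ on $\widetilde V$. Hence $P$ is solvable at every real point near which $p\not\equiv0$, whatever the singularities of $V$.
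\end{es}

\subsection{Necessary and sufficient conditions}

Recall that a symbol $q$ with $dq\ne0$ satisfies $(\Psi)$ on an open set if, for every non-vanishing smooth homogeneous factor $a$, the function $\im(aq)$ never changes sign from $-$ to $+$ along an oriented null bicharacteristic of $\re(aq)$ \cite[\S26.4]{Ho}. We say that $(\Psi)$ holds at a point if it holds on some neighborhood. It implies $\{\re q,\im q\}\le0$ on $q^{-1}(0)$.

\begin{lem}\label{lem:nec}
If $P$ is solvable at $\rho_0$, then $q$ satisfies $(\Psi)$ at every non-radial real point of $V_\reg$ near $\rho_0$. In particular $\{\re q,\im q\}\le0$ at every real point of $V_\reg$ near $\rho_0$.
\end{lem}
\begin{proof}
First, $P$ is solvable at all points near $\rho_0$. Otherwise there are distinct points $\rho_k\to\rho_0$ in $S^*M$ and germs $h_k\in\Mic_{\rho_k}$ outside the range of $P$. Since $\Mic$ is flabby, these are the germs of a single section, and solving for that section near $\rho_0$ gives a contradiction.

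Let $\rho$ be a non-radial real point of $V_\reg$. Near $\rho$ we have $p=eq^k$ with $e\neq0$. Let $Q$ have the principal symbol $q$. The equations $Pu=0$ and $Q^ku=0$ define isomorphic modules over the microdifferential operators of infinite order \cite[Chapter II, Theorem 5.2.1]{SKK}. Hence $P$ is solvable at $\rho$ if and only if $Q$ is. By Tr\'epreau's theorem \cite{Tr1}, this is equivalent to $(\Psi)$ at $\rho$. At a radial point the bracket vanishes.
\end{proof}

We can now state the main result.

\begin{teo}\label{thm:main}
Assume that $V$ is clean and non-radial at $\rho_0$; this holds, for instance, if $V$ is transversal at $\rho_0$. Then the following conditions are equivalent.
\begin{itemize}
\item[(a)] $P$ is solvable at $\rho_0$.
\item[(b)] $q$ satisfies $(\Psi)$ at the real points of $V_\reg$ near $\rho_0$.
\item[(c)] $\{\re q,\im q\}\le0$ at the real points of $V_\reg$ near $\rho_0$.
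\item[(d)] $V$ is principally normal at $\rho_0$.
\end{itemize}
In particular, solvability depends neither on the lower order terms nor on the multiplicities of the components of $V$.
\end{teo}
\begin{proof}
The statement on transversal varieties is Lemma \ref{lem:trans}. By Lemma \ref{lem:nec}, (a) implies (b), and (b) implies (c). If (c) holds, then $L\le0$ on $\widetilde V_\RR$ near $\rho_0$. Since $L$ is a Lipschitz function on $\mathbb{P}^{2n-1}$, cleanness gives \eqref{eq:normal}. Finally, (d) implies (a) by Theorem \ref{thm:normal}.
\end{proof}

\begin{es}
In Example \ref{es:pullback}, let $Y$ have the reduced equation $h$. Then $P$ is solvable at $\rho_0$ if and only if
$$
\frac1{2i}\sum_{j,l}\{\bar a_j,a_l\}\,\overline{\partial_jh(a)}\,\partial_lh(a)\le0
$$
at the real points of $V$ near $\rho_0$. The Hermitian matrix occurring here may be indefinite or of variable rank.
\end{es}

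The next corollary makes no assumption on the singularities of $V$.

\begin{cor}
\begin{itemize}
\item[(i)] Let $P$ be a holomorphic differential operator on a domain of $\CC^n$. For almost every $g\in\mathbf G$, the equivalence of (a)--(d) holds for $P_g$ at every real characteristic point.
\item[(ii)] Assume only that $V$ is non-radial at $\rho_0$. Then $P_g$ is solvable at $\rho$ for all $(g,\rho)\in\mathbf G\times T^*M$ near $(\mathrm{id},\rho_0)$ if and only if, for all $g$ near $\mathrm{id}$, the inequality in (c) holds at the real regular points of $gV$ in a fixed neighborhood of $\rho_0$.
\end{itemize}
\end{cor}
\begin{proof}
The assertion (i) follows from Lemma \ref{lem:generic}, and the necessity in (ii) from Lemma \ref{lem:nec}. For the sufficiency, let $g_0$ be near $\mathrm{id}$, and let $v$ be the bicharacteristic direction at a regular point $\rho$ of $g_0V$ near $\rho_0$. By transitivity there is $g$ with $g\rho=\re\rho$ and $|g-\mathrm{id}|\le C|\im\rho|$. The hypothesis for $gg_0V$ gives $L(dg\,v)\le0$, whence $L(v)\le C'|\im\rho|$. So $g_0V$ is principally normal near $\rho_0$, and Theorem \ref{thm:normal} applies.
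\end{proof}

\begin{cor}
Let $q=q_1\cdots q_r$, where the $q_j$ vanish at $\rho_0$ and each $H_{q_j}(\rho_0)$ is independent of the radial vector. Assume that each $q_j$ either is real or satisfies $d\re q_j\wedge d\im q_j\neq0$ at $\rho_0$. Then all operators with characteristic variety $V$ are solvable at $\rho_0$ if and only if every $q_j$ satisfies $(\Psi)$ at $\rho_0$. The components may cross or be tangent in any way.
\end{cor}
\begin{proof}
Each component is clean by Examples \ref{es:real} and \ref{es:pullback}. If all the $q_j$ satisfy $(\Psi)$, then each component is principally normal, and so is their union. If $q_j$ does not, take a product of operators whose left factor has the symbol $q_j$.
\end{proof}

Some hypothesis on the position of $V$ is indispensable in Theorem \ref{thm:main}.

\begin{es}\label{es:grushin}
Let $P_c=D_1^2+x_1^2D_2^2-cD_2$ and $\rho_0=(0;0,1)$. The variety $V$ has no real regular point, so it is not clean. The operator $P_1=(D_1+ix_1D_2)(D_1-ix_1D_2)$ is not solvable at $\rho_0$, because its left factor is not. The operator $P_0=P_0^*$ is analytic hypoelliptic \cite{Gr}, hence solvable by Proposition \ref{prop:duality}.
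\end{es}

\subsection{Involutive multiple characteristics}

We turn to the situation of second microlocalization, where $V$ need not be clean. In this subsection all points are real, and $U$ is a conic open set on which $P$ is defined. An involutive conic submanifold is called regular if the canonical $1$-form does not vanish on it.

\begin{df}
A closed conic set $Z\subset p^{-1}(0)\cap U$ is called involutive for $p$ if there are closed conic sets $\emptyset=Z_0\subset\dots\subset Z_r=Z$ with the following property. Each point of $Z_j\setminus Z_{j-1}$ lies on a regular involutive analytic submanifold $\Sigma$, closed in $U\setminus Z_{j-1}$, such that
\begin{equation}\label{eq:nonmicro}
p\text{ vanishes to order }k\text{ on }\Sigma,\qquad H_f^kp\ne0\text{ on }\Sigma,
\end{equation}
for some $k\geq1$ and some real analytic function $f$, homogeneous of degree $0$.
\end{df}

We say that $p$ is \emph{non-trapping off $Z$} if $dp\ne0$ on $p^{-1}(0)\setminus Z$, and no non-empty conic subset of $p^{-1}(0)\setminus Z$ which is compact in $S^*M$ is invariant under the flows of both $H_{\re p}$ and $H_{\im p}$. This excludes radial points off $Z$.

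\begin{teo}\label{thm:inv}
Let $Z$ be involutive for $p$, and let $p$ be non-trapping off $Z$. Then $P$ is solvable at every point of $U$ if and only if $p$ satisfies $(\Psi)$ at every point of $p^{-1}(0)\setminus Z$. In that case $P$ is surjective on $\Mic(U')$ for every open set $U'\Subset U$ in $S^*M$.
\end{teo}

The proof uses three published theorems on a distribution $u$ which satisfies $P^*u=0$ microlocally near $\rho$. Supports are taken in the sense of microfunctions.
\begin{enumerate}
\item[(P1)] (Bony \cite[Theorem 5.6]{Bo}.) Let $\rho\in\Sigma$ and assume \eqref{eq:nonmicro}. If $f\le f(\rho)$ on $\Sigma\cap\supp u$ near $\rho$, then $\rho\notin\supp u$.
\item[(P2)] (Tr\'epreau \cite{Tr2}.) Let $\rho$ be a simple non-radial zero of $p$ at which $(\Psi)$ holds. If some iterated bracket of $\re p$ and $\im p$ is non-zero at $\rho$, so that $P^*$ is subelliptic \cite[Theorem 27.1.11]{Ho}, then $\rho\notin\supp u$.
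\item[(P3)] (N.~Hanges and Sj\"ostrand \cite{HS}.) Let $\rho\in\supp u$ be a simple non-radial zero of $p$. If all these brackets vanish at $\rho$, that is, if the Nagano leaf of $H_{\re p}$ and $H_{\im p}$ through $\rho$ lies in $p^{-1}(0)$, then $\supp u$ contains the germ of this leaf.
\end{enumerate}

\begin{proof}
The necessity follows from Lemma \ref{lem:nec}. Conversely, assume $(\Psi)$ off $Z$. Let $u$ be a distribution solving $P^*u=0$ on $U$, whose support $K\subset U$ is compact in $S^*M$. Then $K\subset p^{-1}(0)$.

Suppose that $K\cap Z_{j-1}=\emptyset$ and that $K$ meets $Z_j$. Then $K$ meets one of the manifolds $\Sigma$ in a compact set. The function $f$ attains its maximum on $K\cap\Sigma$, and this contradicts (P1). By induction, $K\cap Z=\emptyset$.

By (P2), all the iterated brackets vanish on $K$. By (P3), $K$ is then invariant under both flows. Hence $K$ is empty, and Proposition \ref{prop:duality} applies.
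\end{proof}

In the applications, non-trapping will come from the following lemma. Write $x=(x',x'')$ and $\xi=(\xi',\xi'')$, allowing $x'=x$.

\begin{lem}\label{lem:convex}
Assume that on $p^{-1}(0)\setminus Z$ we have $\partial_{\xi'}p\ne0$ and
\begin{equation}\label{eq:curv}
|H_a^2x'|\le C|\partial_{\xi'}p|^2\qquad(a=\re p,\ \im p).
\end{equation}
If $|x'-x_0'|<1/(2C)$ on $U$, then $p$ is non-trapping off $Z$.
\end{lem}
\begin{proof}
At a maximum point of $|x'-x'_0|^2$ on a compact invariant set, we would have
$$
0\ge\tfrac12\bigl(H_{\re p}^2+H_{\im p}^2\bigr)|x'-x_0'|^2\ge\bigl(1-2C|x'-x_0'|\bigr)|\partial_{\xi'}p|^2>0 .\qedhere
$$
\end{proof}

\begin{cor}
Let $p$ vanish to order $k$ on a regular involutive manifold $\Sigma\ni\rho_0$. Let $p_0$ be its Taylor polynomial of degree $k$ at $\rho_0$, regarded as a polynomial on the real normal space to $\Sigma$. Assume that $dp_0(\eta)\ne0$ for $\eta\ne0$. Then $P$ is solvable at $\rho_0$ if and only if $p$ satisfies $(\Psi)$ at its zeros off $\Sigma$ near $\rho_0$.
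\end{cor}
\begin{proof}
After a real quantized contact transformation, $\Sigma=\{\xi'=0\}$. Choose $\eta$ with $p_0(\eta)\ne0$. Then \eqref{eq:nonmicro} holds near $\rho_0$ with $f=\langle x',\eta\rangle$. On $|\xi|=1$ near $\rho_0$ we have $|\partial_{\xi'}p|\ge c|\xi'|^{k-1}$. Moreover
$$
H_a^2x'=a_\xi\cdot\partial_x\partial_{\xi'}a-a_x\cdot\partial_\xi\partial_{\xi'}a=O(|\xi'|^{2k-2}).
$$
So Lemma \ref{lem:convex} and Theorem \ref{thm:inv} apply with $Z=\Sigma$. The necessity follows from Lemma \ref{lem:nec}.
\end{proof}

When $p_0$ has no non-trivial real zero the condition is void, and we recover the solvability theorem of \cite{BS2}. For differential operators the multiple characteristics may be arbitrarily singular.

\begin{cor}\label{cor:cone}
Let $P$ be a differential operator with $p\not\equiv0$. Let $G\subset\RR^n$ be a closed cone containing $0$, and put $d(\xi)=\dist(\xi,G)$. Assume that
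\begin{equation}\label{eq:strength}
\sup_{|\eta-\xi|\le d(\xi)}|p(y,\eta)|\le C\bigl(|p(x,\xi)|+d(\xi)|\partial_\xi p(x,\xi)|\bigr)
\end{equation}
for all $\xi\in\RR^n$ and all $x,y$ near $x_0$. Then $P\Hyp_{x_0}=\Hyp_{x_0}$ if and only if $p$ satisfies $(\Psi)$ at its zeros $(x,\xi)$ with $x$ near $x_0$ and $\xi\notin G$.
\end{cor}
\begin{proof}
By \eqref{eq:strength}, none of the polynomials $p(x,\cdot)$ is zero. They span a space of finite dimension, so $p(x,\xi)=\sum c_j(x)p(y_j,\xi)$ with analytic coefficients $c_j$. Hence, on a smaller ball, \eqref{eq:strength} remains true with $\partial_yp$ in place of $p$ on the left.

At a zero of $p$ with $\xi\notin G$, this gives $\partial_\xi p\neq0$. By Markov's inequality for polynomials it also gives
$$
|\partial_xp|\le Cd\,|\partial_\xi p|,\qquad|\partial_x\partial_\xi p|\le C|\partial_\xi p|,\qquad|\partial_\xi^2p|\le Cd^{-1}|\partial_\xi p| .
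$$
Thus \eqref{eq:curv} holds with $x'=x$.

Now let $0\ne\xi_1\in G$, and let $\|\cdot\|_t$ be the supremum norm on the ball $|\xi-\xi_1|\le t$. On this ball $d\le t$. By the same two inequalities, $\|\partial_xp(x,\cdot)\|_t\le C\|p(x_0,\cdot)\|_t$. Therefore
$$
\|p(x,\cdot)-p(x_0,\cdot)\|_t\le C|x-x_0|\,\|p(x_0,\cdot)\|_t ,
$$
with $C$ independent of $\xi_1$ and $t$. Let $k$ be the order of vanishing of $p(x_0,\cdot)$ at $\xi_1$, and let $t\to0$. We see that every $p(x,\cdot)$ vanishes at $\xi_1$ to order at least $k$. Furthermore, if the unit vector $\eta$ maximizes $|\partial_\eta^kp(x_0,\xi_1)|$, then $\partial_\eta^kp(x,\xi_1)\ne0$ for $|x-x_0|<1/C$. If $k\ge1$, then \eqref{eq:nonmicro} holds with $\Sigma=\{\xi\in\RR_{>0}\,\xi_1\}$ and $f=\langle x,\eta\rangle$. If $k=0$, then $p$ has no zero on this $\Sigma$.

So Theorem \ref{thm:inv} applies over a small ball around $x_0$, with $Z=\{p=0,\ \xi\in G\}$. Together with the Cauchy--Kowalevski theorem, it gives the sufficiency. Conversely, if $P\Hyp_{x_0}=\Hyp_{x_0}$, then $P$ is solvable at every point over $x_0$. The necessity follows from Lemma \ref{lem:nec} and the compactness of the fiber of $S^*M$.
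\end{proof}

\begin{es}
For $G=\{0\}$, the condition \eqref{eq:strength} means that $\partial_\xi p\ne0$. For $G=\RR^n$, it means that the principal part has constant strength; then $P$ is always locally solvable in hyperfunctions.

For the intermediate cases, let $G=G_1\cup\dots\cup G_\ell$ be a union of linear subspaces. For instance, these may be the conormal spaces to the fibers of a compatible family of submersions of forest type, in the coordinates of \cite[Appendix]{HP}. Put $\omega(\xi)=\prod_k\dist(\xi,G_k)^{m_k}$. Then \eqref{eq:strength} holds as soon as
$$
|p|\le C\omega\qquad\text{and}\qquad\omega\le C\bigl(|p|+d\,|\partial_\xi p|\bigr).
$$
\end{es}

\begin{es}
Let $n\ge3$, let $a$ be real valued and analytic, and let
$$
P=(D_1+ia(x)D_2)(D_1-D_2)+\sum_{j=1}^nb_j(x)D_j+c(x)
$$
with arbitrary complex analytic $b_j$ and $c$. Corollary \ref{cor:cone} applies with $G=\{\xi_1=\xi_2=0\}$. Hence $P\Hyp_{x_0}=\Hyp_{x_0}$ if and only if, near $x_0$, the function $a$ does not change sign on any line parallel to the $x_1$-axis.
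\end{es}

\appendix
\section{Appendix}
\subsection{Non-confinement of singularities and solvability}

The following is a microlocal version of the principle in \cite{CT} and \cite{Wa}.

\begin{prop}\label{prop:duality}
Let $U'\Subset U$ be open subsets of $S^*M$, and let $P$ be defined on $U$. Assume that every distribution $u$ with singular spectrum in $\overline{U'}$ and with $P^*u=0$ in $\Mic(U)$ is analytic. Then $P:\Mic(U')\to\Mic(U')$ is surjective. In particular, $P$ is solvable at every point of $U'$.
\end{prop}
\begin{proof}
Regard $M$ as an open subset of a torus $\mathbb T$. Microlocal operators are given by microfunction kernels supported in the conormal bundle of the diagonal, and they form a flabby sheaf \cite[Chapters I and III]{SKK}. So there are two operators $P_1$ and $P_2$, with hyperfunction kernels on $\mathbb T\times\mathbb T$ whose singular spectra lie in that bundle, such that microlocally
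$$
P_1=P\ \text{ on }U,\qquad P_2=0\ \text{ on }U',\qquad P_2=\mathrm{id}\ \text{ outside }\overline{U'} .
$$
These operators and their adjoints act continuously on $\An=\An(\mathbb T)$ and on its dual $\Hyp=\Hyp(\mathbb T)$. Put $A=(P_1^*,P_2^*)$. By hypothesis, if $u\in L^2(\mathbb T)$ and $Au$ is analytic, then $u$ is analytic.

Let $H_\delta$ be the Hilbert space with norm $\|u\|_\delta^2=\sum e^{2\delta|k|}|\hat u(k)|^2$. Then $\An$ is the inductive limit of the $H_\delta$, $\delta>0$, and the inclusions are compact. Fix $\delta>0$. The space $\{u\in L^2;\,Au\in H_\delta^2\}$ is a Banach space contained in $\An$. By Baire's theorem there are $\delta'>0$ and $C$ such that on this space
$$
\|u\|_{\delta'}\le C\bigl(\|Au\|_\delta+\|u\|_0\bigr).
$$
Since $H_{\delta'}\to L^2$ is compact, the kernel $N$ of $A$ in $\An$ has finite dimension, and
\begin{equation}\label{eq:apriori}
\|u\|_{\delta'}\le C'\|Au\|_\delta\qquad(u\perp N).
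\end{equation}
Thus $A(\An)\cap H_\delta^2$ is closed in $H_\delta^2$ for every $\delta$. It follows that $A(\An)$ is closed in $\An^2$ and is the topological inductive limit of these intersections \cite{Ko}.

By flabbiness, every section of $\Mic(U')$ is represented by some $h\in\Hyp$. Subtracting an element of $N$, which is analytic, we may assume that $h\perp N$. By \eqref{eq:apriori}, the linear form $Au\mapsto(u,h)$ is well defined and continuous on $A(\An)$. The Hahn--Banach theorem gives $v_1,v_2\in\Hyp$ with $h=P_1v_1+P_2v_2$. On $U'$ this reads $h=Pv_1$. The last assertion follows from the flabbiness of $\Mic$.
\end{proof}

\end{document}
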